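\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\SC}{\mathcal{S}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\CT}{CT}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Counting in $\Delta$-modular polytopes by truncated series]{A simpler algorithm for counting integer points in $\Delta$-modular polytopes}
\author{Claude}
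\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\PC$ be a $d$-dimensional polytope given by a system $Ax\le b$. Let $\Delta$ be the largest absolute value of a rank-order minor of $A$, and let $\nu$ be the largest number of vertices that can be obtained by varying $b$. Gribanov, Shumilov and Malyshev showed that the integer points of $\PC$ can be counted by a randomized algorithm with $O(\nu^2d^4\Delta^4\log\Delta)$ expected arithmetic operations. We give a short elementary proof of this theorem, with a deterministic algorithm and the better bound $O(\nu^2d^3\Delta^2)$.

The earlier proofs write out exponential sums whose length grows with an auxiliary generic vector, so they have to find a short one. We keep only the first $d+1$ Taylor coefficients of each sum. The length of the vector then plays no role, and the vector can be given by a formula.
\end{abstract}

\maketitle

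\section{Introduction}

Subsection \ref{brief} explains the result and the idea behind it. Subsections \ref{defs} and \ref{results} fix the notation and give the exact statements, and Subsection \ref{related} relates them to earlier work. Two classical facts on polyhedra are proved in Subsection \ref{aux}. Section \ref{vertices_sec} shows how to list the vertices, and Section \ref{main_sec} contains the counting algorithm.

\subsection{Brief discussion of the results}\label{brief}

The main theorem of Gribanov, Shumilov \& Malyshev \cite[Theorem~1]{GSM} says that the integer points of a $d$-dimensional $\Delta$-modular polytope can be counted with
\begin{equation}\label{old_bound}
O\bigl(\nu^2\cdot d^4\cdot\Delta^4\cdot\log(\Delta)\bigr)
\end{equation}
arithmetic operations in expectation. Their proof splits the polytope into cones, one for each vertex. For each cone, it computes the sum of $e^{\tau c^\top x}$ over the integer points by a recurrence on a group of order at most $\Delta$. The answer is the constant term at $\tau=0$ of the total. The vector $c$ must not be orthogonal to any edge, and the number of exponentials stored by the recurrence grows with $c$. The construction of a short vector $c$ is therefore a substantial part of that proof and of its later improvements \cite{GSMZ,Avoid}.

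This part can be omitted. The sum over a cone has a pole of order at most $d$, so its constant term depends only on the first $d+1$ Taylor coefficients of the numerator. The recurrence uses only additions and multiplications, so \emph{it can be run modulo $\tau^{d+1}$ from the start}. Each table entry is then a list of $d+1$ integers, however long $c$ is. As a result:
\begin{itemize}
\item the vector $c$ is written down explicitly, and the algorithm is deterministic;
\item no separate stage with Todd polynomials is needed, because the answer for a cone is one coefficient of a product of truncated series;
\item a cone costs $O(d^3\cdot\Delta^2)$ operations, independently of $\nu$.
\end{itemize}
The remaining steps are also elementary, and we prove them all. In particular, we do not use the valuation on the algebra of polyhedra, Brion's theorem, the Smith normal form, or the bound of \cite{LPSX} on the number of rows, all of which enter the proof in \cite{GSM}.

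\subsection{Basic definitions and notation}\label{defs}

We write $A_i$ for the $i$-th row of a matrix $A$, and $A_J$ for the sub-matrix formed by the rows with indices in $J$. The largest absolute value of an entry is $\|A\|_{\max}$. The indicator function of a set $X$ is $[X]$. For a function $f$ that is meromorphic near $\tau=0$, the constant term of its Laurent series is $\CT f$.

\begin{definition}
For an integer matrix $A$, let $\Delta(A)$ be the largest absolute value of its minors of order $\rank(A)$, and let $\Delta_{\gcd}(A)$ be their greatest common divisor. Put $\PC(A,b)=\{x\colon Ax\le b\}$, and let $\nu(A)$ be the largest number of vertices of $\PC(A,b)$ over all rational vectors $b$. For systems $Ax=b$, $x\ge0$, the number $\nu(A)$ is defined in the same way from their solution sets.
\end{definition}

\begin{definition}
Let $A\in\ZZ^{N\times n}$ have rank $n$. A \emph{basis} is a set $J$ of $n$ row indices with $\det(A_J)\ne0$. It is \emph{feasible} if the point $v_J=A_J^{-1}b_J$ lies in $\PC(A,b)$. The vector $b$ is \emph{generic} if $A_iv_J\ne b_i$ for every basis $J$ and every $i\notin J$. A vector $c\in\RR^n$ is \emph{generic} if $c^\top A_J^{-1}$ has no zero entries for every basis $J$.
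\end{definition}

In both cases, the non-generic vectors lie in finitely many hyperplanes. If $b$ is generic, then exactly $n$ inequalities are tight at each vertex, and $J\mapsto v_J$ is a bijection from the feasible bases to the vertices.

\subsection{The counting problem and a detailed description of the results}\label{results}

We consider the same problem as in \cite{GSM}.

\begin{problem}\label{main_prob}
Find $|\PC\cap\ZZ^n|$, where $\PC$ is a polytope of dimension $d\ge1$ given in one of two forms:
\begin{enumerate}
\item \emph{canonical form:} $\PC=\PC(A,b)$, where $A\in\ZZ^{(n+m)\times n}$, $b\in\QQ^{n+m}$ and $d=\rank(A)=n$;
\item \emph{standard form:} $\PC=\{x\in\RR^n_{\ge0}\colon Ax=b\}$, where $A\in\ZZ^{m\times n}$, $b\in\QQ^m$, $\rank(A)=m$, $\Delta_{\gcd}(A)=1$ and $d=n-m$.
\end{enumerate}
\end{problem}

\begin{theorem}\label{main_th}
Problem \ref{main_prob} can be solved by a deterministic algorithm of arithmetic complexity
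$$
O\bigl(\nu^2\cdot d^3\cdot\Delta^2\bigr),
$$
where $\nu=\nu(A)$ and $\Delta=\Delta(A)$. More precisely, any canonical system with $N$ inequalities is handled with $O\bigl(\nu\cdot d^3\cdot(N+\Delta^2)\bigr)$ operations.
\end{theorem}

This contains the bound \eqref{old_bound}. The following corollary is not needed for Theorem \ref{main_th}, and it is the only place where we use \cite{LPSX}.

\begin{corollary}\label{main_cor}
Problem \ref{main_prob} can be solved deterministically with $O(\nu\cdot d^5\cdot\Delta^2)$ arithmetic operations.
\end{corollary}

\begin{remark}\label{model_rm}
The arithmetic complexity counts additions, subtractions, multiplications, divisions with remainder and comparisons of integers whose size is polynomial in the input size. Fraction-free Gaussian elimination \cite{Bareiss} finds the determinant and the inverse of a non-singular $n\times n$ integer matrix with $O(n^3)$ such operations. It finds a basis among $N$ rows with $O(Nn^2)$ operations.
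\end{remark}

\begin{remark}\label{prep_rm}
A bound in terms of $\nu$, $d$ and $\Delta$ alone cannot cover the reading of an arbitrarily long input. As in \cite{GSM}, such bounds refer to the system obtained by a polynomial-time preprocessing, which is not counted. It passes to the canonical form, deletes zero rows, and keeps only the strongest of the inequalities that have the same row. The deletions change neither $\PC$ nor $\Delta$ nor $\nu$.
\end{remark}

\begin{remark}\label{forms_rm}
We recall the usual passage from the standard form to the canonical one. If $b\notin\ZZ^m$, the answer is $0$. Otherwise, since $\Delta_{\gcd}(A)=1$, the Hermite normal form algorithm \cite{KB} finds in polynomial time a unimodular matrix $U=(U_1\;W)$ with $AU=(I_m\;0)$. The map $z\mapsto U_1b+Wz$ is a bijection from $\PC(-W,U_1b)$ to $\PC$, and it matches their integer points. The matrix $A$ consists of the first $m$ rows of $U^{-1}$, so Jacobi's identity for complementary minors gives $\Delta(-W)=\Delta(A)$. Finally, $\PC(-W,x_0)$ is affinely isomorphic to $\{x\ge0\colon Ax=Ax_0\}$ for every $x_0\in\QQ^n$, so $\nu$ is preserved as well.
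\end{remark}

\subsection{Comparison with related works}\label{related}

Barvinok \cite{Barv} solved the counting problem in polynomial time for fixed $d$, starting from the formula of Brion \cite{Brion}. Gribanov \& Zolotykh \cite{GZ} obtained an algorithm that is polynomial in $\nu$ and $d$ for fixed $\Delta$. The bound \eqref{old_bound} is polynomial in all three parameters. Gribanov, Shumilov, Malyshev \& Zolotykh \cite{GSMZ} improved it by evaluating the recurrence faster. Dakhno et al.\ \cite{Avoid} improved it again by constructing a shorter vector $c$ deterministically; there $\nu$ denotes the largest size of a triangulation of the normal fan. These three proofs are the closest to ours, and in each of them the running time is proportional to a bound on the size of $c$. Table \ref{tab} lists the bounds.

\begin{table}[h]
\centering
\begin{tabular}{||c|c|c||}
\hline
$O(\nu^2\cdot d^4\cdot\Delta^4\cdot\log(\Delta))$ & randomized & \cite{GSM}\\
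\hline
$O(\nu^2\cdot d^4\cdot\Delta^3)$ & randomized & \cite{GSMZ}\\
\hline
$O(\nu^2\cdot d^3\cdot\Delta^3)$ & deterministic & \cite{Avoid}\\
\hline
$O(\nu^2\cdot d^3\cdot\Delta^2)$ and $O(\nu\cdot d^5\cdot\Delta^2)$ & deterministic & this paper\\
\hline
\end{tabular}
\medskip
\caption{Counting algorithms that are polynomial in $\nu$, $d$ and $\Delta$}\label{tab}
\end{table}

Other methods are known for the standard form. Dadush, D\"urr, Hamm, Schmidt \& W\k{e}grzycki \cite{DDHSW} give a very simple algorithm based on binary expansions. It uses $O(n\|A\|_{\max})^m$ operations times logarithmic factors, one of which depends on $b$, so it does not yield \eqref{old_bound}. For one equation with positive coefficients, Xin \& Zhang \cite{XZ} and Tang, Xin \& Zhang \cite{TXZ} use truncated series over cyclotomic fields. The bound $\tilde O(n^3\Delta^2)$ of \cite{TXZ} is better than ours in that special case.

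Most of our ingredients are known. The group of a cone is due to Gomory \cite{Gomory}, and the recurrence \eqref{recurrence} is essentially the one in \cite{GSM}. Specializing along a point of the moment curve and taking a constant term goes back to \cite{Barv}. Products of truncated series were used to evaluate Todd polynomials by De~Loera, Haws \& K\"oppe \cite{DHK}. The perturbation of $b$ is that of Charnes \cite{Charnes}. The new step is to truncate inside the group recurrence, which removes the need for a short $c$.

The vertices are listed in \cite{GSM} by the algorithm of Avis \& Fukuda \cite{AF}, which needs a starting vertex. To avoid solving a linear program, we use the double description method of Motzkin, Raiffa, Thompson \& Thrall \cite{MRTT}. The parameter $\nu$ suits this method, because it also bounds the number of vertices of every intermediate polyhedron.

\begin{theorem}\label{vertices_th}
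Let $A\in\ZZ^{N\times n}$ be such that $\PC(A,0)=\{0\}$, and put $\nu=\nu(A)$, $\Delta=\Delta(A)$.
\begin{enumerate}
\item For generic $b\in\QQ^N$, the feasible bases can be listed with $O(\nu\cdot N\cdot n^3)$ arithmetic operations.
\item If the rows of $A$ are distinct and non-zero, then $N\le\nu\cdot\Delta$.
\end{enumerate}
\end{theorem}

\subsection{Auxiliary facts on polyhedra}\label{aux}

From now on, $A\in\ZZ^{N\times n}$ and $\PC(A,0)=\{0\}$. This condition holds for a canonical system in Problem \ref{main_prob}. It implies that $\rank(A)=n$ and that $\PC(A,b)$ is bounded for every $b$.

\begin{lemma}\label{generic_lm}
Let $b\in\QQ^N$ and $M=1+(n\|A\|_{\max})^n$. Then the vectors
$$
b'=\lfloor b\rfloor+(M^{-1},\dots,M^{-N})^\top\quad\text{and}\quad c=M^n\cdot(M^{-1},\dots,M^{-n})^\top
$$
are generic, and $\PC(A,b')$ has the same integer points as $\PC(A,b)$.
\end{lemma}

\begin{proof}
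Let $z$ be a non-zero integer vector with $|z_i|\le M-1$ for all $i$. Since $\sum_{i>k}(M-1)M^{-i}<M^{-k}$ for any finite range of $i$, we have
$$
0<\Bigl|\sum_{i\ge1}z_iM^{-i}\Bigr|<1 .
$$
All minors of $A$ are at most $M-1$ in absolute value. Taking for $z$ the columns of $\det(A_J)A_J^{-1}$ shows that $c$ is generic. For $i\notin J$, Cramer's rule gives $\det(A_J)(b'_i-A_iA_J^{-1}b'_J)=z^\top b'$, where $z_i=\det(A_J)\ne0$ and each other entry of $z$ is zero or, up to sign, a minor of $A$. Thus $z^\top b'$ is not an integer, and in particular is not zero. The last claim holds because $\lfloor b'\rfloor=\lfloor b\rfloor$.
\end{proof}

Let $b$ and $c$ be generic. For a feasible basis $J$, write $c^\top=\sum_{j\in J}\lambda_jA_j$, so that
\begin{equation}\label{objective}
c^\top(x-v_J)=\sum_{j\in J}\lambda_j\,(A_jx-b_j).
\end{equation}
Put $J^-=\{j\in J\colon\lambda_j<0\}$, and reverse these inequalities to obtain the cone
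$$
\CC_J=\bigl\{x\in\RR^n\colon A_jx>b_j\text{ for }j\in J^-,\ \ A_jx\le b_j\text{ for }j\in J\setminus J^-\bigr\}.
$$
By \eqref{objective}, we have $c^\top x\le c^\top v_J$ on $\CC_J$. The next theorem is classical. Our proof combines an inclusion--exclusion sum as in Naiman \& Wynn \cite{NW} with the freedom to change $c$, as in Karshon, Sternberg \& Weitsman \cite{KSW}.

\begin{theorem}[Lawrence \cite{Lawrence}, Varchenko \cite{Varchenko}]\label{LV_th}
For generic $b$ and $c$, the polytope $\PC=\PC(A,b)$ satisfies
$$
[\PC]=\sum_{J\text{ feasible}}(-1)^{|J^-|}\,[\CC_J].
$$
\end{theorem}

\begin{proof}
If $\PC$ is empty, both sides vanish. Otherwise, let $\SC$ be the family of all subsets of feasible bases. For $S\in\SC$, the vertices of the face $\FC=\{x\in\PC\colon A_Sx=b_S\}$ are the points $v_J$ with $J\supseteq S$ feasible. Near $v_J$, the face $\FC$ is defined by $A_Sx=b_S$ and the inequalities indexed by $J\setminus S$. So, by \eqref{objective}, $v_J$ maximizes $c^\top x$ on $\FC$ if and only if $J^-\subseteq S$, and in that case it is the only maximizer. Hence each $S\in\SC$ satisfies $J^-\subseteq S\subseteq J$ for exactly one feasible basis $J$.

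Fix $x\in\RR^n$ and put $V=\{i\colon A_ix>b_i\}$. Then
$$
\sum_{S\in\SC,\ S\subseteq V}(-1)^{|S|}
=\sum_J\ \sum_{J^-\subseteq S\subseteq J\cap V}(-1)^{|S|}
=\sum_J(-1)^{|J^-|}\,[\CC_J](x),
$$
because the inner sum vanishes unless $J\cap V=J^-$, that is, unless $x\in\CC_J$. If $x\in\PC$, then $V=\emptyset$ and the left side equals $1$. Suppose that $x\notin\PC$. The left side does not depend on $c$, so we may evaluate the right side for any generic $c$. Choose $c^\top$ so close to a row $A_i$ with $i\in V$ that $c^\top x>c^\top v_J$ for all feasible $J$. Then $x$ lies in none of the cones $\CC_J$, and the sum is $0$.
\end{proof}

\section{Proof of Theorem \ref{vertices_th}}\label{vertices_sec}

\subsection{Adding the inequalities one at a time}

Reorder the rows so that the first $n$ form a basis. For $k\ge n$, let $\PC_k$ be the polyhedron given by the first $k$ inequalities, and let $\BC_k$ be the set of its feasible bases. The vertices of $\PC_k$ become vertices of $\PC(A,b)$ when $b_{k+1},\dots,b_N$ are made large enough. Hence $|\BC_k|\le\nu$. The set $\BC_n$ consists of one basis, so it suffices to obtain $\BC_k$ from $\BC_{k-1}$ with $O(\nu n^3)$ operations.

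The bases in $\BC_k$ that do not contain $k$ are those $J\in\BC_{k-1}$ with $A_kv_J\le b_k$. A basis $S\cup\{k\}$, where $S\subseteq\{1,\dots,k-1\}$, belongs to $\BC_k$ if and only if its point $v_{S\cup\{k\}}$ lies in $\LC\cap\PC_{k-1}$, where $\LC$ is the line $A_Sx=b_S$. If this intersection is non-empty, it has an endpoint, because $\PC_{k-1}$ contains no lines. It is then cut out from $\LC$ by the inequalities that determine its endpoints, that is, by those $j$ with $S\cup\{j\}\in\BC_{k-1}$. Therefore $S\cup\{k\}\in\BC_k$ if and only if there is at least one such $j$ and, for each of them,
\begin{equation}\label{test}
\text{$S\cup\{k\}$ is a basis and }A_jv_{S\cup\{k\}}\le b_j .
\end{equation}

For each $J\in\BC_{k-1}$, we invert $A_J$ and test \eqref{test} for the $n$ pairs $(S,j)=(J\setminus\{j\},j)$. This costs $O(n^3)$, since the line $\LC$ passes through $v_J$ in the direction of a column of $A_J^{-1}$. It remains to group the at most $\nu n$ pairs by $S$. We split them by the smallest element of $S$, then split each group by the next element, and so on, reusing one array of $N$ buckets and visiting only the non-empty ones. This costs $O(n)$ per pair, and the first claim follows.

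\subsection{The number of inequalities}

Put two rows in the same class if one is a positive multiple of the other. The rows of a class are distinct multiples $ta$ of a primitive integer vector $a$, with $t\in\ZZ_{>0}$. Each of them belongs to a basis, whose determinant is divisible by $t$. Thus $t\le\Delta$, and a class has at most $\Delta$ rows.

Now take $b_i=\|A_i\|_2$ for all $i$. The origin satisfies all inequalities strictly. For small $\varepsilon>0$, the point $(1+\varepsilon)A_i^\top/\|A_i\|_2$ violates the inequalities in the class of $A_i$ and satisfies all others strictly. Both facts remain true when $b$ is replaced by a close generic rational vector. Then $\PC(A,b)$ is an $n$-dimensional polytope, and every class gives it a facet. Each facet contains at least $n$ vertices and each vertex lies on $n$ facets, so there are at most $\nu$ facets. Hence there are at most $\nu$ classes, and $N\le\nu\Delta$. \qed

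\section{Proof of Theorem \ref{main_th}}\label{main_sec}

\subsection{A recurrence for a simple cone}

Let $B\in\ZZ^{n\times n}$ with $D=|\det(B)|>0$, and let $\beta,c\in\ZZ^n$. Assume that all entries of $\mu^\top=c^\top B^{-1}$ are positive. For $\tau>0$, consider
$$
f(\tau)=\sum_{x\in\ZZ^n,\ Bx\le\beta}e^{\tau c^\top x}.
$$
The group $\GC=\ZZ^n/B\ZZ^n$ has order $D$. Let $g_1,\dots,g_n\in\GC$ be the classes of the unit vectors, and let $g_0$ be the class of $\beta$. The map $x\mapsto y=\beta-Bx$ is a bijection from the integer points of the cone to the vectors $y\in\ZZ^n_{\ge0}$ with $\sum_i y_ig_i=g_0$. Under this map, $c^\top x=\mu^\top\beta-\mu^\top y$.

For $0\le k\le n$ and $g\in\GC$, put
$$
p_k(g)=\sum_{\substack{y\in\{0,\dots,D-1\}^k\\ y_1g_1+\dots+y_kg_k=g}}e^{-\tau(\mu_1y_1+\dots+\mu_ky_k)}.
$$
Since $Dg_k=0$, the condition on $y$ depends only on $y\bmod D$. Dividing each $y_k$ by $D$ with remainder and summing geometric series, we get
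\begin{equation}\label{closed_form}
f(\tau)=\frac{e^{\tau\mu^\top\beta}\cdot p_n(g_0)}{\prod_{k=1}^n\bigl(1-e^{-\tau D\mu_k}\bigr)}.
\end{equation}
So the series converges for $\tau>0$, and $f$ extends to a meromorphic function. We have $p_0(0)=1$ and $p_0(g)=0$ for $g\ne0$. Fixing the value of $y_k$ gives
\begin{equation}\label{recurrence}
p_k(g)=\sum_{j=0}^{D-1}e^{-\tau j\mu_k}\cdot p_{k-1}(g-jg_k).
\end{equation}

\subsection{Running the recurrence modulo $\tau^{n+1}$}

Write $1-e^{-a\tau}=a\tau\cdot u_a$, where $u_a=\sum_{l\ge0}(-a\tau)^l/(l+1)!$. By \eqref{closed_form},
\begin{equation}\label{constant_term}
\CT f=\frac{1}{D^n\mu_1\cdots\mu_n}\cdot\Bigl(\text{the coefficient of $\tau^n$ in }\ e^{\tau\mu^\top\beta}\cdot p_n(g_0)\cdot\prod_{k=1}^nu_{D\mu_k}^{-1}\Bigr).
\end{equation}
Thus all the series in \eqref{recurrence} and \eqref{constant_term} are needed only modulo $\tau^{n+1}$.

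To stay within the integers, we first multiply $c$ by $D\cdot(n+1)!$. This rescales $\tau$ and does not change $\CT f$. Now every $\mu_k$ is an integer multiple of $(n+1)!$. For any such multiple $a$, the truncations of $e^{a\tau}$ and $u_a$ lie in the ring
$$
\RC=\ZZ[\tau]/(\tau^{n+1}),
$$
and $u_a$ is invertible there because its constant term is $1$. Writing down one of these series, adding or multiplying two elements of $\RC$, and inverting $u_a$ each take $O(n^2)$ operations.

To compute in $\GC$, represent the class of $y$ by the vector $DB^{-1}y\bmod D$. Starting from $0$, subtract $g_1,\dots,g_n$ from every element found, and look up each result in the list found so far. These $nD$ look-ups cost $O(nD)$ each. They produce all elements of $\GC$ and a table of the maps $g\mapsto g-g_k$.

There are $nD$ entries $p_k(g)$ with $k\ge1$, and each takes $O(D)$ operations in $\RC$ by \eqref{recurrence}. Formula \eqref{constant_term} takes $O(n)$ more. Every element of $\RC$ that occurs is a sum of at most $D^n$ products of at most $2n+1$ factors of the form $e^{a\tau}$, $u_a$ or $u_a^{-1}=\sum_{i=0}^n(1-u_a)^i$, where $a$ has polynomial size. So all the integers involved have polynomial size. This establishes the following.

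\begin{theorem}\label{cone_th}
Let $B\in\ZZ^{n\times n}$, $D=|\det(B)|>0$ and $\beta,c\in\ZZ^n$, and let $c^\top B^{-1}$ be positive. Then the sum $f(\tau)$ of $e^{\tau c^\top x}$ over $x\in\PC(B,\beta)\cap\ZZ^n$ converges for $\tau>0$ and extends to a meromorphic function. The rational number $\CT f$ can be computed with $O(n^3\cdot D^2)$ arithmetic operations.
\end{theorem}

\subsection{The general case}

By Remark \ref{forms_rm}, we may assume that the system is canonical, so $d=n$. Take $b'$ and $c$ from Lemma \ref{generic_lm}, replace $b$ by $b'$, and list the feasible bases by Theorem \ref{vertices_th}. If there are none, the answer is $0$.

For a feasible basis $J$, the integer points of $\CC_J$ are the integer solutions of
$$
-A_jx\le-\lfloor b_j\rfloor-1\quad(j\in J^-),\qquad A_jx\le\lfloor b_j\rfloor\quad(j\in J\setminus J^-).
$$
This is a system $Bx\le\beta$ with $0<|\det(B)|\le\Delta$, and the entries of $c^\top B^{-1}$ are $|\lambda_j|>0$. Let $f_J$ be the corresponding function from Theorem \ref{cone_th}. Multiply the identity of Theorem \ref{LV_th} by $e^{\tau c^\top x}$ and sum over $x\in\ZZ^n$. For $\tau>0$, this gives
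$$
\sum_{x\in\PC\cap\ZZ^n}e^{\tau c^\top x}=\sum_J(-1)^{|J^-|}f_J(\tau).
$$
Both sides are meromorphic, so their Laurent series at $0$ agree. The left side is a finite sum, and hence
\begin{equation}\label{answer}
|\PC\cap\ZZ^n|=\sum_Jr_J,\qquad\text{where }r_J=(-1)^{|J^-|}\CT f_J .
\end{equation}
A common denominator of the fractions $r_J$ could be too long, so we add them with rounding. Let $K$ be the number of feasible bases. Replacing every $r_J$ by $\lfloor Kr_J\rfloor/K$ decreases the sum by less than $1$. Since \eqref{answer} is an integer, it equals $\bigl\lceil K^{-1}\sum_J\lfloor Kr_J\rfloor\bigr\rceil$.

\subsection{How many operations are used in total?}

The vectors $b'$ and $c$ have polynomial size and cost $O(Nn)$ operations. Listing the bases costs $O(\nu Nn^3)$. Each of the at most $\nu$ numbers $r_J$ costs $O(n^3\Delta^2)$. The total is
$$
O\bigl(\nu\cdot d^3\cdot(N+\Delta^2)\bigr).
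$$
After the preprocessing of Remark \ref{prep_rm}, the rows are distinct and non-zero, so $N\le\nu\Delta$ by Theorem \ref{vertices_th}. The total is then $O(\nu^2\cdot d^3\cdot\Delta^2)$, and Theorem \ref{main_th} is proved. \qed

\subsection{Proof of Corollary \ref{main_cor}}

Lee, Paat, Stallknecht \& Xu \cite{LPSX} proved that an integer matrix of rank $d$, whose minors of order $d$ are at most $\Delta$ in absolute value, has $O(d^2\Delta^2)$ distinct columns. Applying this to $A^\top$ gives $N=O(d^2\Delta^2)$ in the second bound of Theorem \ref{main_th}. \qed

\end{document}
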